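\documentclass[reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Erd\H os' extremal problem of Lagrange interpolation]{Asymptotics of the sharp constant\\ in Erd\H os' extremal problem of Lagrange interpolation with Jacobi weight}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In 1961 Erd\H os asked for the least value of $\int_{-1}^1\sum_{k=1}^n l_k^2(x)\,dx$, where $l_k$ are the fundamental polynomials of Lagrange interpolation at $n$ nodes of $[-1,1]$. The conjectured answer was $2-(1+o(1))/n$. We prove that the least value is $2-(c+o(1))/n$ with $c=\Gamma(1/4)^4/(16\pi^2)=1.0942\ldots$, and that the zeros of the Jacobi polynomial $P_n^{(-3/4,-3/4)}$ are asymptotically optimal nodes. More generally, for each Jacobi weight $(1-x)^\alpha(1+x)^\beta$ with $\alpha,\beta>-1/2$ we find the sharp constant, asymptotically optimal nodes, and the strong asymptotics of all optimal node polynomials.
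\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

For a system $X=\{x_1,\dots,x_n\}$ of distinct nodes in $[-1,1]$, let $l_1,\dots,l_n$ be the polynomials of degree $n-1$ with $l_k(x_j)=\delta_{jk}$. Given a weight $w$, put
\begin{equation}\label{In}
I_n(w):=\inf_X\int_{-1}^1K_X(x)\,w(x)\,dx,\qquad K_X:=\sum_{k=1}^n l_k^2 .
\end{equation}
The integral is the expected squared $L^2(w)$ norm of the polynomial that interpolates independent centred errors of unit variance.

The classical case is $w=1$. Its history, as far as we know it, is as follows.
\begin{itemize}
\item[\textbf{1.}] Fej\'er \cite{Fejer} showed that for the zeros of $(1-x^2)P_{n-1}'(x)$, where $P_{n-1}$ is the Legendre polynomial,
\begin{equation}\label{Fejer}
K_X(x)=1-\frac{(1-x^2)P_{n-1}'(x)^2}{n(n-1)} .
\end{equation}
Hence $I_n(1)\le 2-2/(2n-1)$.
\item[\textbf{2.}] Erd\H os \cite{Erdos} posed the problem of finding $I_n(1)$ and expected Fej\'er's nodes to be optimal. Szabados \cite{Szabados} showed that they are not when $n>3$.
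\item[\textbf{3.}] Erd\H os, Szabados, Varma and V\'ertesi \cite{ESVV} proved $I_n(1)\ge 2-O(n^{-1}\log^2n)$. They conjectured that Fej\'er's nodes are asymptotically optimal, that is,
\begin{equation}\label{conj}
I_n(1)=2-\frac{1+o(1)}{n}.
\end{equation}
This question is Problem 1131 in the collection \cite{Bloom}.
\item[\textbf{4.}] Brutman and Toledano \cite{BT} computed $I_n(1)$ numerically for $n\le100$. Their extrapolation indicated that the constant $1$ in \eqref{conj} should be replaced by a number close to $1.094$.
\end{itemize}

We determine the constant, and do so for the Jacobi weight
\begin{equation}\label{weight}
w(x)=(1-x)^\alpha(1+x)^\beta,\qquad a:=\frac{2\alpha+1}{4},\quad b:=\frac{2\beta+1}{4}.
\end{equation}

\begin{theorem}\label{T1}
Let $\alpha,\beta>-1/2$. Then, as $n\to\infty$,
\begin{equation}\label{main}
I_n(w)=\int_{-1}^1w\,dx-\frac{c(\alpha,\beta)+o(1)}{n},
\end{equation}
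where
\begin{equation}\label{const}
c(\alpha,\beta)=\frac{4^{a+b-1}}{\pi}\,\frac{ab}{a+b}\left(\frac{\Gamma(a)\Gamma(b)}{\Gamma(a+b)}\right)^2 .
\end{equation}
The zeros of the Jacobi polynomials $P_n^{(a-1,\,b-1)}$ attain the asymptotics \eqref{main}. For every sequence of node systems that attains it,
\begin{equation}\label{strong}
\prod_{k=1}^n(1-2x_kz+z^2)\longrightarrow(1-z)^{1/2-a}(1+z)^{1/2-b}
\end{equation}
locally uniformly in $|z|<1$.
\end{theorem}

For $w=1$ we have $a=b=1/4$, and the answer to Erd\H os' question is
\[
I_n(1)=2-\frac{\Gamma(1/4)^4}{16\pi^2}\cdot\frac1n+o\Bigl(\frac1n\Bigr),\qquad \frac{\Gamma(1/4)^4}{16\pi^2}=1.0942\ldots
\]
So \eqref{conj} is false, as \cite{BT} predicted. We claim no priority for this negative statement. Our contribution is the existence and the value of the limit, and the main work is a lower bound valid for arbitrary nodes.

The restriction on $\alpha,\beta$ cannot be dropped. For the nodes \eqref{Fejer}, the functions $n(1-K_X)$ are nonnegative, and by Darboux's formula \cite[Theorem 8.21.8]{Szego} they tend weakly to $1/(\pi\sqrt{1-x^2})$ inside the interval. Hence $n(\int w\,dx-I_n(w))\to\infty$ if $-1<\min(\alpha,\beta)\le-1/2$.

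Our plan resembles that of Aptekarev, Draux, Kalyagin and Tulyakov \cite{ADKT}. They obtain the asymptotics of the sharp Markov--Bernstein constant in $L^2(w)$ by passing to a limiting problem free of $n$, selecting a particular solution with power behaviour, and matching it with explicit solutions of the discrete problem. For \eqref{In} the corresponding steps are these.
\begin{itemize}
\item[\textbf{1)}] Normalize the node polynomial so that it can have a limit.
\item[\textbf{2)}] Write down the limiting problem and find its minimizer, which is the power function $(1-x)^a(1+x)^b$.
\item[\textbf{3)}] Compute the minimum.
\item[\textbf{4)}] Match the minimizer with explicit node systems. This gives the upper bound.
\item[\textbf{5)}] Prove that no node systems do better than the limiting problem allows.
\end{itemize}
Section~\ref{sec:2} contains the first four steps, and Section~\ref{sec:3} the last one (Theorem~\ref{T2}). The limit in \cite{ADKT} is a Bessel equation, whereas ours is nonlocal, and \eqref{In} is nonlinear in the nodes. The convergence proof is therefore different from theirs. Step 2 is a case of the Donsker--Varadhan formula \cite{DV}, in the form of a ground state representation as in \cite{FLS}.

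The letter $C$ denotes positive constants independent of $n$ and of the nodes, and $T_m$ are the Chebyshev polynomials. We assume $n\ge2$ and write $K$ for $K_X$.

\section{The limiting problem for $I_n$ and its particular solution}\label{sec:2}

\subsection{Normalization of the node polynomial.}
Throughout,
\[
x=\cos\theta,\quad y=\cos\phi,\quad x_k=\cos\phi_k,\qquad z=e^{i\theta},\quad \zeta=e^{i\phi},
\]
with $\theta,\phi,\phi_k\in[0,\pi]$ unless another range is indicated. Put
\[
\omega(x):=2^n\prod_{k=1}^n(x-x_k),\qquad \gamma_k:=\frac1{\omega'(x_k)},\qquad \Omega_n(z):=\prod_{k=1}^n(1-2x_kz+z^2).
\]
Then, also for complex $z\neq0$,
\begin{equation}\label{basic}
l_k(x)=\frac{\gamma_k\,\omega(x)}{x-x_k},\qquad \omega\Bigl(\frac{z+z^{-1}}2\Bigr)=z^{-n}\Omega_n(z).
\end{equation}
We attach three functions to the weight:
\[
v(x):=(1-x)^a(1+x)^b,\qquad w_0(x):=\frac{v(x)}{1-x^2},\qquad W(\theta):=v(\cos\theta)^2 .
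\]
The first two are extended by zero outside $[-1,1]$. Note that $v^2=w\sqrt{1-x^2}$, so the measure $w\,dx$ becomes $W\,d\theta$. Since $a,b>0$, we can fix $p\in(1,2)$ such that $w_0\in L^p(-1,1)$. Then also $v'\in L^p(\mathbb R)$ and $W/\sin\theta\in L^p(0,\pi)$.

\subsection{The limiting problem and its minimizer.}
Let
\[
\cH f(x)=\frac1\pi\,\mathrm{p.v.}\!\int\frac{f(y)}{x-y}\,dy,\qquad \hat f(\xi)=\int f(x)e^{-ix\xi}dx.
\]
For a real absolutely continuous $f$ on $\mathbb R$, supported in $[-1,1]$ and with $f'\in L^p$, put
\begin{equation}\label{E}
\cE(f):=\int f\,\cH f'\,dx=\frac1{2\pi}\int_{\mathbb R}|\xi|\,|\hat f(\xi)|^2d\xi .
\end{equation}
By M.~Riesz's theorem, $\cE(f)\le C\|f'\|_{L^p}^2$.

Suppose that $\Omega_n\to\Omega$, and put $\nu(x)=\sin\theta/|\Omega(z)|^2$. Formally, the limit of $n\int(K-1)w\,dx$ is then $-\frac12\int v^2\,(\cH\nu')/\nu\,dx$. This remark is only a motivation. Since $\nu$ may be rough, the proofs use the regularized functional
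\[
J_\delta(f,\nu):=\frac1{2\pi}\int_{-1}^1\!\int_{-1}^1\frac{f(x)^2\,\nu(y)}{\nu(x)}\,\frac{dx\,dy}{(x-y)^2+\delta^2}-\frac1{2\delta}\int_{-1}^1f^2dx
\]
and the quantity
\[
\cD(f,\nu):=\frac1{4\pi}\int_{-1}^1\!\int_{-1}^1\left(\frac{f(x)}{\nu(x)}-\frac{f(y)}{\nu(y)}\right)^2\frac{\nu(x)\nu(y)}{(x-y)^2}\,dx\,dy\in[0,\infty].
\]

\begin{lemma}\label{L1}
If $f\in C_c^\infty(-1,1)$ is real and $\nu\in L^1(-1,1)$ is positive a.e., then
\[
\lim_{\delta\to0+}J_\delta(f,\nu)=-\tfrac12\cE(f)+\cD(f,\nu).
\]
\end{lemma}

\begin{proof}
Let $\cD_\delta$ be $\cD$ with $(x-y)^2+\delta^2$ in place of $(x-y)^2$. Expanding the square in $\cD_\delta$ gives
\begin{align*}
J_\delta&=\cD_\delta+\frac1{2\pi}\iint\frac{f(x)f(y)\,dx\,dy}{(x-y)^2+\delta^2}-\frac1{2\delta}\int f^2dx\\
&=\cD_\delta+\frac1{4\pi}\int_{\mathbb R}\frac{e^{-\delta|\xi|}-1}{\delta}\,|\hat f|^2d\xi .
\end{align*}
Apply monotone convergence to the first term and dominated convergence to the second.
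\end{proof}

The limiting problem is thus to minimize $-\frac12\cE(v)+\cD(v,\nu)$ over $\nu$. Its minimum is $-\frac12\cE(v)$, and its minimizers are exactly the positive multiples of $v$.

\subsection{The value of the minimum.}

\begin{lemma}\label{L2}
We have $\frac12\cE(v)=c(\alpha,\beta)$.
\end{lemma}

\begin{proof}
For $0<t<1/2$, Selberg's integral in two variables \cite[Theorem 8.1.1]{AAR} gives
\begin{multline*}
\iint\frac{v(x)v(y)}{|x-y|^{2t}}\,dx\,dy\\
=4^{a+b+1-t}\,\frac{\Gamma(a+1)\Gamma(b+1)\Gamma(a+1-t)\Gamma(b+1-t)\Gamma(1-2t)}{\Gamma(a+b+2-t)\Gamma(a+b+2-2t)\Gamma(1-t)} .
\end{multline*}
The Fourier transform of $|x|^{-2t}$ is $2\sin(\pi t)\Gamma(1-2t)|\xi|^{2t-1}$. Hence
\[
\int_{\mathbb R}|\xi|^{2t-1}|\hat v|^2d\xi=4^{a+b+1-t}\,\frac{\Gamma(t)\Gamma(a+1)\Gamma(b+1)\Gamma(a+1-t)\Gamma(b+1-t)}{\Gamma(a+b+2-t)\Gamma(a+b+2-2t)} .
\]
Since $\cE(v)<\infty$, both sides are analytic for $0<\re t<1$ and continuous as $t\to1-$. Letting $t\to1$ and dividing by $4\pi$ gives \eqref{const}.
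\end{proof}

\subsection{Matching of the minimizer with Jacobi nodes.}

\begin{lemma}\label{L3}
If the nodes are the zeros of $P_n^{(a-1,\,b-1)}$, then
\[
\lim_{n\to\infty}n\int_{-1}^1(K-1)\,w\,dx=-\tfrac12\cE(v).
\]
\end{lemma}

\begin{proof}
Let $p_n$ be the orthonormal polynomials for $w_0$. Put
\[
\tau(x):=(a+b)x+a-b,\qquad \varkappa:=n+\frac{a+b-1}2,\qquad \tilde p_n:=\cH(p_nw_0),
\]
so that $v'=-\tau w_0$. The Jacobi differential equation gives $p_n''(x_k)/p_n'(x_k)=\tau(x_k)/(1-x_k^2)$. The Gauss quadrature weights for $w_0$ are $\lambda_k=2\varkappa/((1-x_k^2)p_n'(x_k)^2)$, see \cite[(15.3.1), (4.3.3)]{Szego}. Hermite interpolation of the constant $1$ gives
\[
K(x)-1=\sum_k\frac{p_n''(x_k)}{p_n'(x_k)}\,(x-x_k)\,l_k(x)^2 .
\]
Therefore, by the Gauss formula,
\[
2\varkappa(K-1)=p_n(x)^2\sum_k\frac{\lambda_k\tau(x_k)}{x-x_k}=p_n(x)\int_{-1}^1\frac{p_n(x)-p_n(y)}{x-y}\,\tau(y)w_0(y)\,dy .
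\]
By orthogonality, $\cH(\tau p_nw_0)=\tau\tilde p_n$ and $p_n\tilde p_n=\cH(p_n^2w_0)$. So on $(-1,1)$
\begin{equation}\label{exact}
2\varkappa(K-1)=-\pi p_n^2\,\cH v'-\pi\tau\,p_n\tilde p_n .
\end{equation}

By Darboux's formula, the probability measures $p_n^2w_0\,dx$ converge weakly to $dx/(\pi\sqrt{1-x^2})$. The Hilbert transform of this limit vanishes on $(-1,1)$, so $p_n\tilde p_n\to0$ there in the sense of distributions. Since $w/(w_0\sqrt{1-x^2})=v$, we get
\begin{equation}\label{distr}
2\varkappa(K-1)w\longrightarrow-v\,\cH v'\quad\text{as distributions on }(-1,1).
\end{equation}
In view of \eqref{E}, it remains to show that the left side is bounded in $L^p(-1,1)$.

We use the following Remez-type inequality \cite[Theorem 8.4.8]{DT}. For a Jacobi weight $w\in L^p$ there are $c,C>0$ such that $\|Pw\|_{L^p(-1,1)}\le C\|Pw\|_{L^p(\Delta_n)}$ whenever $\deg P\le2n$, where $\Delta_n=[-1+cn^{-2},1-cn^{-2}]$. So it suffices to work on $\Delta_n$.

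Both $p_n$ and the function of the second kind $\tilde p_n/w_0$ solve the Jacobi equation \cite[\S\S4.61, 4.62]{Szego}. By \cite[(4.24.2)]{Szego}, the functions
\[
Y_1(\theta)=(w_0\sin\theta)^{1/2}p_n,\qquad Y_2(\theta)=(\sin\theta/w_0)^{1/2}\,\tilde p_n
\]
solve an equation $Y''+(\varkappa^2+Q)Y=0$ with $|Q|\le C/\sin^2\theta$. For any real solution, $E=Y^2+\varkappa^{-2}Y'^2$ satisfies $|E'|\le|Q|E/\varkappa$. Hence the values of $E$ on $\Delta_n$ are comparable, uniformly in $n$. For a fixed nonzero $\psi\ge0$ in $C_c^\infty(\pi/3,2\pi/3)$ we have $\int\psi Y'^2=\int(\psi(\varkappa^2+Q)+\psi''/2)Y^2$. It follows that
\[
\max_{x\in\Delta_n}|Y|\le C\|Y\|_{L^2(\pi/3,\,2\pi/3)} .
\]
This bounds $Y_1$, because $\int_0^\pi Y_1^2d\theta=1$. Thus $p_nw_0$ is uniformly bounded on compact subsets of $(-1,1)$. It is also bounded in $L^1(-1,1)$, so $\tilde p_n$ is bounded in $L^2(-1/2,1/2)$, and $Y_2$ is bounded on $\Delta_n$ as well. Now \eqref{exact} gives, on $\Delta_n$,
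\[
2\varkappa|K-1|\,w=\pi v\,\bigl|Y_1^2\,\cH v'+\tau w_0Y_1Y_2\bigr|\le C\bigl(|\cH v'|+w_0\bigr).
\]
The right side belongs to $L^p$.
\end{proof}

\section{Convergence of the discrete problem to the limiting problem}\label{sec:3}

\subsection{Statement of the result.}
Lemma~\ref{L3} concerns special nodes. The next theorem makes no assumption on the position or spacing of the nodes.

\begin{theorem}\label{T2}
Let $\alpha,\beta>-1/2$. Suppose that node systems are given for an infinite sequence of $n$, and that
\begin{equation}\label{hyp}
\sup_n\;n\int_{-1}^1(K-1)\,w\,dx<\infty .
\end{equation}
Then, along a subsequence, $\Omega_n$ converges locally uniformly in the unit disc to an outer function $\Omega$. The function $\nu(x)=\sin\theta/|\Omega(e^{i\theta})|^2$ is integrable and positive a.e., and along this subsequence
\begin{equation}\label{lower}
\liminf\;n\int_{-1}^1(K-1)\,w\,dx\ \ge\ -\tfrac12\cE(v)+\cD(v,\nu).
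\end{equation}
\end{theorem}

Theorem~\ref{T1} follows from it. Lemmas~\ref{L2} and~\ref{L3} give the upper bound in \eqref{main}. Theorem~\ref{T2}, applied to every subsequence of systems within $n^{-2}$ of the infimum \eqref{In}, gives the lower bound. If a sequence of systems attains \eqref{main}, then each of its subsequences has a further subsequence with $\cD(v,\nu)=0$. Then $\nu$ is a multiple of $v$, so $|\Omega|$ is a multiple of $|1-z|^{1/2-a}|1+z|^{1/2-b}$ on the circle. Since $\Omega$ is outer and $\Omega(0)=1$, this proves \eqref{strong}.

\subsection{Proof of Theorem~\ref{T2}.}
Integrals without limits are over $(0,\pi)$, and $\|\cdot\|_q$ is the norm of $L^q(0,\pi)$. Real functions of $\theta$ given on $[0,\pi]$ are extended to be even and $2\pi$-periodic. The operator $\Lambda$ is defined by $\Lambda\cos m\theta=m\cos m\theta$.

\medskip
\textbf{1)} \emph{Estimates for the node polynomial.} Put $N=n-1/2$ and
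\begin{gather*}
d(s):=\frac{\sin Ns}{2N\sin(s/2)},\\
u_k(\theta):=d(\theta-\phi_k)+d(\theta+\phi_k)=\frac1N\Bigl(1+2\sum_{m=1}^{n-1}T_m(x)T_m(x_k)\Bigr).
\end{gather*}
Lagrange interpolation reproduces $T_m$ for $m<n$, so $\sum_kl_ku_k=1+d(2\theta)$. Consequently
\begin{equation}\label{square}
K-1=1+2d(2\theta)-\sum_ku_k^2+\sum_k(l_k-u_k)^2 .
\end{equation}
Define
\begin{gather*}
R_n(V):=N\int V\sum_k(l_k-u_k)^2d\theta,\qquad R_n:=R_n(W),\\
A_n:=n\sum_k\gamma_k^2,\qquad B_n:=\int|\Omega_n(z)|^2W\,d\theta,\qquad h_n(\theta):=\log|\Omega_n(e^{-1/n}z)| .
\end{gather*}
We claim that
\begin{equation}\label{AB}
A_n+B_n\le C(1+R_n),\qquad \|h_n\|_q\le C_q(1+R_n)^{1/2}\quad(2\le q<\infty).
\end{equation}

By \eqref{basic}, the partial fraction expansion of $T_{n-1}/\omega$ can be written, for $|z|<1$, as
\begin{equation}\label{pf}
\frac{(1-z^2)(1+z^{2n-2})}{\Omega_n(z)}=4\sum_k\gamma_kT_{n-1}(x_k)\,\frac{1-z^2}{1-2x_kz+z^2}.
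\end{equation}
At $z=0$ this gives $A_n\ge(\sum|\gamma_k|)^2\ge1/16$. Next, $\int\log|\Omega_n(e^{i\theta})|\,d\theta=0$ and $\log W$ is integrable, so Jensen's inequality gives $B_n\ge1/C$. The Christoffel--Darboux formula gives $|(x-x_k)u_k|\le2/N$, and therefore
\[
\gamma_k^2\omega^2=(x-x_k)^2l_k^2\le8N^{-2}+8(l_k-u_k)^2 .
\]
Summing and integrating, we get $A_nB_n\le C(1+R_n)$. With the two lower bounds, this proves the first part of \eqref{AB}.

For a small fixed $\epsilon>0$, H\"older's inequality gives $\int|\Omega_n(e^{i\theta})|^\epsilon d\theta\le CB_n^{\epsilon/2}$. By subharmonicity, $\int e^{\epsilon h_n}\le CB_n^{\epsilon/2}$ too.

The fractions on the right of \eqref{pf} have positive real part in the disc. So that side equals $\Phi_+-\Phi_-$, where $\re\Phi_\pm\ge0$ and $0\le\Phi_\pm(0)\le4A_n^{1/2}$. Since $|\Phi_\pm|^{1/2}\le\sqrt2\,\re\Phi_\pm^{1/2}$, the means of $|\Phi_\pm|^{1/2}$ over circles centred at $0$ are at most $CA_n^{1/4}$. On the circle $|z|=e^{-1/n}$ we have $|1+z^{2n-2}|\ge1-e^{-1}$, and the mean of $|1-z^2|^{-1/2}$ is bounded. The Cauchy--Schwarz inequality now gives $\int e^{-h_n/4}\le CA_n^{1/8}$.

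The two exponential bounds imply $\|h_n\|_q^q\le C_q(1+R_n)$, which completes the proof of \eqref{AB}.

\medskip
\textbf{2)} \emph{Boundedness of $R_n$.} Put
\[
S_n(\psi):=\pi\sum_k\psi(\phi_k)-n\int\psi\,d\theta .
\]
We have $\log\Omega_n(z)=-2\sum_{m\ge1}m^{-1}z^m\sum_k\cos m\phi_k$. Hence, for an even trigonometric polynomial $\psi$,
\begin{equation}\label{S}
S_n(\psi)=-\int h_n\,e^{\Lambda/n}\Lambda\psi\;d\theta .
\end{equation}
Let $1<r\le2$. The function $\Lambda\psi$ is conjugate to $\psi'$, so $\|\Lambda\psi\|_r\le C_r\|\psi'\|_r$. By Bernstein's inequality, $\Lambda/n$ is uniformly bounded in $L^r$ on trigonometric polynomials of degree at most $2n$, and so is $e^{\Lambda/n}$. Thus \eqref{AB} yields
\begin{equation}\label{Sbound}
|S_n(\psi)|\le C_r\|\psi'\|_r(1+R_n)^{1/2},\qquad \deg\psi\le2n .
\end{equation}

Let $V$ be absolutely continuous, with $V'\in L^p$ and $V(0)=V(\pi)=0$. Expanding $u_k^2$ gives
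\[
N\int u_k^2V\,d\theta=\pi\,\sigma V(\phi_k)+\frac{Q_V(\phi_k)}{4N}.
\]
Here $\sigma V$ is the Fej\'er mean of $V$ of degree $2n-2$, and
\[
Q_V(\phi):=\int_{-\pi}^\pi\frac{\cos2N\phi-\cos2N\theta}{\cos\phi-\cos\theta}\,V(\theta)\,d\theta
\]
is an even trigonometric polynomial of degree at most $2n-2$. So \eqref{square} gives
\begin{multline}\label{ident}
N\int(K-1)V-R_n(V)\\
=-\frac12\int V+\int\frac{\sin2N\theta}{\sin\theta}\,V-S_n(\sigma V)-\frac1{4N}\sum_kQ_V(\phi_k).
\end{multline}

We have $|V(\theta)-V(\phi)|\le\|V'\|_p|\theta-\phi|^{1-1/p}$. The kernel in $Q_V$ has integral $2\pi\sin2N\phi/\sin\phi$. Therefore
\[
|Q_V(\phi)|\le\frac{2\pi|V(\phi)|}{\sin\phi}+4\int\frac{|V(\theta)-V(\phi)|}{|\cos\theta-\cos\phi|}\,d\theta\le C\|V'\|_p(\sin\phi)^{-1/p}.
\]
For the last bound we may assume $\phi\le\pi/2$ by symmetry, and use $|\cos\theta-\cos\phi|\ge|\theta^2-\phi^2|/C$.

Thus $\|Q_V\|_r\le C\|V'\|_p$ for a fixed $r\in(1,p)$. By \eqref{Sbound} and Bernstein's inequality, $|\sum_kQ_V(\phi_k)|\le Cn\|V'\|_p(1+R_n)^{1/2}$. We also apply \eqref{Sbound} to $\sigma V$. The other two terms on the right of \eqref{ident} are $O(\|V'\|_p)$. Hence
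\begin{equation}\label{rough}
\Bigl|N\int(K-1)V-R_n(V)\Bigr|\le C\|V'\|_p(1+R_n)^{1/2}.
\end{equation}
Taking $V=W$ and using \eqref{hyp}, we conclude that $R_n$ is bounded. From now on, constants may depend on the supremum in \eqref{hyp}.

\medskip
\textbf{3)} \emph{Passage to a subsequence.} By \eqref{AB}, we can choose a subsequence along which
\[
h_n\rightharpoonup h\ \text{ in }L^2,\qquad n\sum_k\gamma_k^2\delta_{\phi_k}\rightharpoonup\mathsf m\ \text{ as measures on }[0,\pi].
\]
All further limits in $n$ are taken along it. The functions $\log\Omega_n(e^{-1/n}z)$ converge weakly in the Hardy space $H^2$. So $\Omega_n\to\Omega$ locally uniformly, where $\Omega$ is outer and $\log|\Omega|=h$ on the circle.

Applying \eqref{S} to the Fourier sums of degree $n$ of a smooth even function $\psi$, we get
\begin{equation}\label{Slim}
S_n(\psi)\to-\int h\,\Lambda\psi .
\end{equation}
In particular, $\frac\pi n\sum_k\delta_{\phi_k}\rightharpoonup d\phi$.

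For a sufficiently large integer $j$, the functions $(1-z^2)^j\Omega_n$ are bounded in $H^2$, because $B_n$ is bounded. Hence
\begin{equation}\label{weak1}
e^{in\theta}\omega(\cos\theta)=\Omega_n(z)\rightharpoonup\Omega(z)\quad\text{in }L^2_{\rm loc}(0,\pi).
\end{equation}

Next, consider the measures on the circle
\[
\mu_n:=\sum_k\gamma_k\bigl(e^{-i(n-1)\phi_k}\delta_{\phi_k}+e^{i(n-1)\phi_k}\delta_{-\phi_k}\bigr).
\]
Their total variations are at most $2A_n^{1/2}$. By the Cauchy--Schwarz inequality and the equidistribution of the $\phi_k$, every weak limit has a density in $L^2$. Their Fourier coefficients are
\[
\int_{\mathbb T}\zeta^{-m}d\mu_n=2\sum_k\gamma_kT_{n-1+m}(x_k).
\]
For fixed $m<0$ and large $n$ this is zero, since $\sum\gamma_kP(x_k)=0$ when $\deg P\le n-2$. For fixed $m\ge0$ and large $n$ it is half the coefficient of $z^m$ in $(1-z^2)/\Omega_n$. This follows from \eqref{pf}, the expansion $(1-z^2)/(1-2xz+z^2)=1+2\sum_{m\ge1} T_m(x)z^m$, and $2T_{n-1}T_m=T_{n-1+m}+T_{n-1-m}$.

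It follows that $G:=(1-z^2)/\Omega$ belongs to $H^2$ and $\mu_n\rightharpoonup G\,d\phi/4\pi$. Thus, on $(0,\pi)$,
\begin{equation}\label{weak2}
\sum_k\gamma_ke^{-in\phi_k}\delta_{\phi_k}\rightharpoonup\frac{-i\sin\phi}{2\pi\,\Omega(\zeta)}\,d\phi .
\end{equation}
For a continuous $\psi\ge0$ with compact support in $(0,\pi)$, this and the Cauchy--Schwarz inequality give
\[
\Bigl|\int\frac{\psi\sin\phi}{2\pi\Omega}\,d\phi\Bigr|^2\le\int\psi\,d\mathsf m\cdot\frac1\pi\int\psi\,d\phi .
\]
By Lebesgue's differentiation theorem,
\begin{equation}\label{m}
d\mathsf m\ge\frac{\sin^2\phi}{4\pi|\Omega(\zeta)|^2}\,d\phi=\frac1{4\pi}\,\nu(y)\,|dy| .
\end{equation}
In particular $\nu$ is integrable. It is positive a.e.\ because $h$ is finite a.e.

\medskip
\textbf{4)} \emph{Boundary regularity of $\Omega$.} Put $g(\theta,\phi)=\Omega(z)/\Omega(\zeta)$. We first show that, for every compact interval $J\subset(0,\pi)$,
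\begin{equation}\label{reg}
\int_J\!\int_J\frac{|g-1|^2+|h(\theta)-h(\phi)|^2}{(\theta-\phi)^2}\,d\theta\,d\phi<\infty .
\end{equation}
Since $R_n$ is bounded and $d(\theta+\phi_k)=O(1/n)$ for $\theta\in J$, the quantities $n\int_J\sum_k(l_k-d(\theta-\phi_k))^2d\theta$ are bounded. Let $\psi$ be smooth, supported in $J\times J$, and zero near the diagonal. Write $s=\theta-\phi$. From \eqref{weak1}, \eqref{weak2} and the identity $2Nd(s)e^{ins}=(e^{is}-e^{2ins})/(1-e^{is})$ we obtain
\begin{multline*}
\int\sum_k\bigl(l_k-d(\theta-\phi_k)\bigr)e^{in(\theta-\phi_k)}\psi(\theta,\phi_k)\,d\theta\\
\longrightarrow\frac1{2\pi}\iint\Bigl(\frac{-i\sin\phi}{x-y}\,g-\frac{e^{is}}{1-e^{is}}\Bigr)\psi\,d\theta\,d\phi .
\end{multline*}
By the Cauchy--Schwarz inequality, the limit is at most $C_J\|\psi\|_{L^2(J\times J)}$ in modulus. So the expression in parentheses belongs to $L^2(J\times J)$. Both fractions in it equal $i/s+O(1)$, and $g\in L^2(J\times J)$ by step 3. Hence $(g-1)/s\in L^2(J\times J)$. Interchanging $\theta$ and $\phi$ gives the same for $1/g$. As $|\log|g||\le|g-1|+|1/g-1|$, \eqref{reg} follows.

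Now fix a real $f\in C_c^\infty(-1,1)$ and put $V(\theta)=f(\cos\theta)^2$. Let $J_0\subset(0,\pi)$ be a compact interval containing the support of $V$. In this step and the next, $\theta\in J_0$ and constants may depend on $f$. For small $\delta\ge0$, define $t$, $Z_\delta$ and $g_\delta$ by
\begin{gather*}
\cos(\theta+t)=x-i\delta,\qquad t=\frac{i\delta}{\sin\theta}+O(\delta^2),\\
Z_\delta:=e^{i(\theta+t)},\qquad g_\delta(\theta):=\frac{\Omega(z)}{\Omega(Z_\delta)} .
\end{gather*}
Then $1-|Z_\delta|$ and $|z-Z_\delta|$ are both comparable to $\delta$. We claim that, as $\delta\to0$,
\begin{equation}\label{small}
\int_{J_0}\bigl(|g_\delta-1|^2+\log^2|g_\delta|\bigr)d\theta=o(\delta).
\end{equation}

Let $F(\theta,\phi)$ be either $G(\zeta)/G(z)-1$ or $h(\phi)-h(\theta)$. Apply \eqref{reg} to an interval $J$ containing $J_0$ in its interior. Since $G,h\in L^2$ and $1/G\in L^2(J_0)$, we see that $F/|z-\zeta|\in L^2(J_0\times(-\pi,\pi))$.

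The Poisson kernel $\mathcal P_\delta(\zeta)$ at the point $Z_\delta$ is at most $C\delta/(|z-\zeta|^2+\delta^2)$. So the functions $\delta^{-1/2}|z-\zeta|\,\mathcal P_\delta(\zeta)$ are uniformly bounded in $L^2(d\phi)$ and tend weakly to zero. By dominated convergence,
\[
\delta^{-1/2}\int_{-\pi}^\pi\mathcal P_\delta\,F\,\frac{d\phi}{2\pi}\longrightarrow0\quad\text{in }L^2(J_0).
\]
For the two choices of $F$, the integral equals $G(Z_\delta)/G(z)-1=(1+O(\delta))g_\delta-1$ and $-\log|g_\delta|$, respectively. This proves \eqref{small}.

We also need the relation
\begin{equation}\label{normal}
\lim_{\delta\to0}\frac1\delta\int V\sin\theta\,\log|g_\delta|\,d\theta=\int h\,\Lambda V .
\end{equation}
Write $\log\Omega=\sum_{m\ge1}c_mz^m$, with real square summable $c_m$. The expression under the limit is $\sum c_m\re e_m(\delta)$, where
\[
e_m(\delta)=\frac1\delta\int_{-1}^1f^2\,(z^m-Z_\delta^m)\,dx=-\frac i\delta\int_0^\delta\!\int_{-1}^1(f^2)'\,Z_s^m\,dx\,ds .
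\]
Here we used $\partial_sZ_s=-i\partial_xZ_s$. Since $\partial_xZ_s$ is smooth and does not vanish, one more integration by parts gives $|e_m(\delta)|\le C/m$. Also $e_m(\delta)\to m\int Vz^md\theta$ for each $m$. Dominated convergence gives \eqref{normal}.

Finally, $\re\xi-1\le|\xi|\log|\xi|\le\log|\xi|+|\xi-1|\,|\log|\xi||$ for every complex $\xi\neq0$. So \eqref{small} and \eqref{normal} imply
\begin{equation}\label{key}
\limsup_{\delta\to0}\frac1\delta\int V\sin\theta\,(\re g_\delta-1)\,d\theta\le\int h\,\Lambda V .
\end{equation}

\medskip
\textbf{5)} \emph{The lower bound inside the interval.} With $M=n-1$, we prove
\begin{equation}\label{interior}
\liminf_n\;M\int(K-1)V\ \ge\ -\tfrac12\cE(f)+\cD(f,\nu).
\end{equation}
We complete the square again, now with the kernel
\[
U(\theta,\phi):=\frac{\rho\sin M(\theta-\phi)+\rho^{-1}\sin M(\theta+\phi)}{2M\sin\theta},\qquad \rho:=\frac{\sin\frac{\theta+\phi}2}{\sin\frac{\theta-\phi}2}=\frac{2\sin^2\frac{\theta+\phi}2}{y-x}.
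\]
The two terms of the numerator are trigonometric polynomials in $\phi$ of degree $M$, and $\phi\mapsto-\phi$ interchanges them. So $U$ is a real polynomial in $y$ of degree at most $n-1$. Also $U(\theta,\theta)=1$.

Put $\chi=\delta^2/((x-y)^2+\delta^2)$, and let $U_k,\chi_k$ be the values at $\phi=\phi_k$. Since $\chi_k(l_k-U_k)^2\ge0$,
\begin{equation}\label{three}
M\int KV\ge\Sigma_1+\Sigma_2-\Sigma_3,
\end{equation}
where
\begin{gather*}
\Sigma_1=M\int V\sum_k(1-\chi_k)l_k^2,\\
\Sigma_2=2M\int V\sum_k\chi_kl_kU_k,\qquad \Sigma_3=M\int V\sum_k\chi_kU_k^2 .
\end{gather*}
We let $n\to\infty$ with $\delta$ fixed. Below, $o(1)$ refers to this limit, and $\varepsilon(\delta)$ denotes quantities that tend to zero with $\delta$, uniformly in $n$.

\smallskip
\emph{The term $\Sigma_1$.} By \eqref{basic}, $\Sigma_1=\int V\omega^2F_n\,d\theta$ with $F_n=M\sum_k\gamma_k^2/((x-x_k)^2+\delta^2)$. The functions $F_n$ converge uniformly to a continuous function $F_\infty$, and \eqref{m} gives
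\[
F_\infty(x)\ge\frac1{4\pi}\int_{-1}^1\frac{\nu(y)\,dy}{(x-y)^2+\delta^2}.
\]
Use $\omega^2\ge2\omega r_n-r_n^2$ with $r_n=2\re(e^{-in\theta}\Omega(z))$. By \eqref{weak1} and the Riemann--Lebesgue lemma, $\liminf\Sigma_1\ge2\int V|\Omega|^2F_\infty\,d\theta$. Since $|\Omega|^2=\sin\theta/\nu$, we get
\begin{equation}\label{Sig1}
\liminf_n\Sigma_1\ge J_\delta(f,\nu)+\frac1{2\delta}\int V\sin\theta .
\end{equation}

\smallskip
\emph{The term $\Sigma_2$.} If $\deg P<n$ and $\xi\notin[-1,1]$, then
\[
\sum_kl_k(x)\,\frac{P(x_k)}{\xi-x_k}=\frac{P(x)-\omega(x)P(\xi)/\omega(\xi)}{\xi-x},
\]
because both sides are polynomials in $x$ of degree less than $n$ that agree at the nodes. Take $\xi=x-i\delta$ and $P(y)=U(\theta,\phi)$, multiply by $\xi-x$, and take real parts. This gives
\[
\sum_k\chi_kl_kU_k=1-\re\frac{\omega(x)\,U(\theta,\theta+t)}{\omega(x-i\delta)} .
\]
By \eqref{basic}, with $\rho$ evaluated at $\phi=\theta+t$,
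\[
\frac{2M\omega(x)\,U(\theta,\theta+t)}{\omega(x-i\delta)}=\frac{\rho\,Z_\delta\bar z\,\Omega_n(z)-\rho^{-1}Z_\delta z\,\overline{\Omega_n(z)}}{2i\sin\theta\;\Omega_n(Z_\delta)}+O_\delta\bigl(|Z_\delta|^{2n}|\Omega_n(z)|\bigr).
\]
Here $\rho=2i\delta^{-1}\sin^2(\theta+t/2)$. Hence $\rho^{-1}=O(\delta)$ and
\[
\frac{\rho\,Z_\delta\bar z}{2i\sin\theta}=\frac{e^{it}\sin^2(\theta+t/2)}{\delta\sin\theta}=\frac{\sin\theta}\delta-1+i\cot\theta+O(\delta).
\]
We pass to the limit by \eqref{weak1}. Since $g_\delta\to1$ in $L^2(J_0)$ by \eqref{small}, we get
\begin{equation}\label{Sig2}
\Sigma_2=(2M+1)\int V-\frac1\delta\int V\sin\theta\,\re g_\delta+\varepsilon(\delta)+o(1).
\end{equation}

\smallskip
\emph{The term $\Sigma_3$.} For $\theta\in J_0$ and $\phi\in[0,\pi]$ the function $\rho^{-1}$ is bounded, and $\int V\chi\,d\theta\le C\delta$. Thus
\[
M^2\int V\chi U^2d\theta=\int_{-1}^1\frac{\sin^2M(\theta-\phi)}{(x-y)^2}\,\chi\Psi\,dx+O(\delta),\qquad \Psi(x):=\frac{V(\theta)\sin^4\frac{\theta+\phi}2}{\sin^3\theta}.
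\]
As $\phi$ varies, the functions $\Psi$ form a bounded family in $C_c^\infty(-1,1)$, and $\Psi(y)=V(\phi)\sin\phi$.

The Fourier transform of $s^{-2}\sin^2Ms$ is $\pi(M-|\xi|/2)_+$, and that of the Hadamard finite part of $s^{-2}$ is $-\pi|\xi|$. Hence, uniformly for $\psi$ in a bounded subset of $C_c^\infty(\mathbb R)$,
\[
\int_{\mathbb R}\frac{\sin^2Ms}{s^2}\,\psi(s)\,ds=\pi M\psi(0)+\frac12\,\mathrm{f.p.}\!\int_{\mathbb R}\frac{\psi(s)}{s^2}\,ds+o(1).
\]
We apply this with $s=\theta-\phi$. The finite part at a double pole is invariant under smooth changes of variable, so it can be computed in the variable $x$. Taylor's formula for $\Psi$ at $y$ gives
\[
\mathrm{f.p.}\!\int_{\mathbb R}\frac{\delta^2\,\Psi(x)\,dx}{(x-y)^2((x-y)^2+\delta^2)}=-\frac\pi\delta\,\Psi(y)+O(\delta).
\]
Therefore, uniformly in $\phi\in[0,\pi]$,
\[
M^2\int V\chi U^2d\theta=\pi MV(\phi)-\frac\pi{2\delta}V(\phi)\sin\phi+O(\delta)+o(1).
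\]
Divide by $M$, sum over the nodes, and use \eqref{Slim}:
\begin{equation}\label{Sig3}
\Sigma_3=n\int V-\int h\,\Lambda V-\frac1{2\delta}\int V\sin\theta+\varepsilon(\delta)+o(1).
\end{equation}

\smallskip
Insert \eqref{Sig1}, \eqref{Sig2} and \eqref{Sig3} into \eqref{three}. Since $2M+1-n=M$,
\[
\liminf_nM\int(K-1)V\ge J_\delta(f,\nu)+\int h\,\Lambda V-\frac1\delta\int V\sin\theta\,(\re g_\delta-1)+\varepsilon(\delta).
\]
Letting $\delta\to0$ and using \eqref{key} and Lemma~\ref{L1}, we obtain \eqref{interior}.

\medskip
\textbf{6)} \emph{The endpoints.} Take $f=\eta_\epsilon v$, where $\eta_\epsilon$ is a smooth cutoff with $0\le\eta_\epsilon\le1$ and $|\eta_\epsilon'|\le C/\epsilon$, equal to $1$ for $|x|\le1-2\epsilon$ and to $0$ for $|x|\ge1-\epsilon$. Then $0\le V\le W$. Moreover $|(v-f)'|\le Cw_0$ and $|(W-V)'|\le CW/\sin\theta$, and both derivatives vanish for $|x|\le1-2\epsilon$. Hence both tend to zero in $L^p$ as $\epsilon\to0$.

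By \eqref{rough}, the quantities $\int(K-1)V$ and $\int(K-1)W$ are $O(1/n)$, so the factors $M$, $N$ and $n$ are interchangeable in the limit. Apply \eqref{rough} to $W-V$, drop the nonnegative term $R_n(W-V)$, and add \eqref{interior}. This gives
\[
\liminf_n\;n\int(K-1)W\ \ge\ -\tfrac12\cE(f)+\cD(f,\nu)-C\|(W-V)'\|_p ,
\]
with $C$ independent of $\epsilon$. As $\epsilon\to0$, we have $\cE(f)\to\cE(v)$ because $\cE(v-f)\le C\|(v-f)'\|_{L^p}^2$. Fatou's lemma gives $\liminf\cD(f,\nu)\ge\cD(v,\nu)$. This proves \eqref{lower} and Theorem~\ref{T2}. \qed

\begin{thebibliography}{99}

\bibitem{AAR} G. E. Andrews, R. Askey, R. Roy, \emph{Special Functions}, Cambridge University Press, 1999.

\bibitem{ADKT} A. I. Aptekarev, A. Draux, V. A. Kalyagin, D. N. Tulyakov, \emph{Asymptotics of sharp constants of Markov--Bernstein inequalities in integral norm with Jacobi weight}, Proc. Amer. Math. Soc. \textbf{143} (2015), 3847--3862.

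\bibitem{Bloom} T. F. Bloom, \emph{Erd\H os Problem \#1131}, \texttt{www.erdosproblems.com/1131}.

\bibitem{BT} L. Brutman, D. Toledano, \emph{An extremal problem of Erd\H os in interpolation theory}, Comput. Math. Appl. \textbf{34} (1997), no. 12, 37--47.

\bibitem{DT} Z. Ditzian, V. Totik, \emph{Moduli of Smoothness}, Springer, 1987.

\bibitem{DV} M. D. Donsker, S. R. S. Varadhan, \emph{Asymptotic evaluation of certain Markov process expectations for large time. I}, Comm. Pure Appl. Math. \textbf{28} (1975), 1--47.

\bibitem{Erdos} P. Erd\H os, \emph{Problems and results on the theory of interpolation. II}, Acta Math. Acad. Sci. Hungar. \textbf{12} (1961), 235--244.

\bibitem{ESVV} P. Erd\H os, J. Szabados, A. K. Varma, P. V\'ertesi, \emph{On an interpolation theoretical extremal problem}, Studia Sci. Math. Hungar. \textbf{29} (1994), 55--60.

\bibitem{Fejer} L. Fej\'er, \emph{Bestimmung derjenigen Abszissen eines Intervalles, f\"ur welche die Quadratsumme der Grundfunktionen der Lagrangeschen Interpolation im Intervalle ein m\"oglichst kleines Maximum besitzt}, Ann. Scuola Norm. Sup. Pisa (2) \textbf{1} (1932), 263--276.

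\bibitem{FLS} R. L. Frank, E. H. Lieb, R. Seiringer, \emph{Hardy--Lieb--Thirring inequalities for fractional Schr\"odinger operators}, J. Amer. Math. Soc. \textbf{21} (2008), 925--950.

\bibitem{Szabados} J. Szabados, \emph{On a problem of P. Erd\H os}, Acta Math. Acad. Sci. Hungar. \textbf{17} (1966), 155--157.

\bibitem{Szego} G. Szeg\H o, \emph{Orthogonal Polynomials}, 4th ed., Amer. Math. Soc., 1975.

\end{thebibliography}

\end{document}
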